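\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{cleveref}
\crefname{equation}{}{}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newdefinition{remark}{Remark}[section]
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{frontmatter}

\title{Optimal CFL conditions for linearly stable flux reconstruction schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the explicit time step of the upwind discontinuous Galerkin (DG) method for linear advection can be enlarged by changing its correction function, in the sense of flux reconstruction. Let $n=p+1$ be the number of unknowns per cell. We first show that the spectral radius of the DG scheme is asymptotic to $2n^2/\log n$. We then prove that, among all linearly stable schemes with superconvergence order at least $2n-\ell$, $1\leq\ell\leq n$, the least spectral radius is $n^2/(\ell\log(en/\ell))$ up to absolute constants. In particular, the optimal CFL number is of order $1/p$. For $\ell\geq2$ the bound is attained by maximally flat schemes, which we construct by convex minimization. This construction also settles the open question of the existence of Butterworth Runge-Kutta methods for every even order $2r$ and every number of stages above $r$. Finally, we prove that the optimal time steps are stable on arbitrary meshes, and that no correction function allows a CFL number of order $1/p$ without an $L^2$ stability constant that is exponential in $p$.
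\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns the explicit time integration of high-order approximations of the advection problem
\begin{subequations}\label{eq:pde}
\begin{align}
 \partial_tu+\partial_xu&=0,\quad t>0,\\
 u(\cdot,0)&=u_0(\cdot),
\end{align}
\end{subequations}
on a periodic interval. Any other constant speed reduces to this one by scaling and reflection. Solutions to \cref{eq:pde} conserve their $L^2$ norm. A discretization should remain stable, and should do so with time steps as large as possible.

We consider the upwind flux reconstruction (FR) schemes of Huynh \cite{Huynh07}. They use polynomials of degree $p$, hence $n=p+1$ unknowns per cell, and couple neighboring cells through a single trace. A scheme is specified by a correction function $g$ of degree $n$. The family contains the discontinuous Galerkin (DG) method, its Gauss-Lobatto spectral element variant (DGSEM), and the spectral difference schemes. On cells of size $h$, a given explicit Runge-Kutta method requires $\Delta t\leq Ch/\rho(g)$, where $\rho(g)$ is the spectral radius of the scheme on cells of unit size.

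For the DG scheme, the eigenvalues are governed by the subdiagonal Pad\'e approximants of the exponential, and the physical mode is superconvergent with order $2n-1$ \cite{HuAtkins02,Ainsworth04,KQ13}. Krivodonova and Qin \cite{KQ13} bounded the spectral radius by $n(n+1)$, proved that its growth is slower than quadratic, and proposed from computations a growth like $n^{1.75}$. Gassner and Kopriva \cite{GK11} observed that the DGSEM allows time steps about twice as large.

Much work has gone into finding better correction functions. Energy stable families were introduced in \cite{VCJ11,VFWJ15}, and further families in \cite{TW18,DN25a}. Chalmers et al.\ \cite{CKQ14} described the same class of schemes by means of flux multipliers and showed that superconvergence can be traded for a larger time step; see also \cite{DN25b} on superconvergence. In these works the best parameters are found numerically, one degree at a time. To our knowledge, it has remained open how the best CFL number depends on $p$, and whether it can reach the order $1/p$. That order has been obtained outside the FR class, with dual or overlapping meshes \cite{WH08,ReynaLi15}.

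The closest construction to ours is due to Shankar \cite{Shankar26}. He defined the Butterworth Runge-Kutta methods as the maximally flat methods with $s$ stages and order $2r$ that have the strongest possible damping at infinity. He solved the defining equations for $r=1$ and for small $s-r$, and left their solvability in general as an open problem.

We answer both questions. Let $\rho_*(n,\ell)$ be the infimum of $\rho(g)$ over all linearly stable FR schemes with superconvergence order at least $2n-\ell$. Our main result, \cref{th:main}, is
\begin{equation}\label{eq:main}
 \frac{c\,n^2}{\ell\log(en/\ell)}\leq\rho_*(n,\ell)\leq\frac{C\,n^2}{\ell\log(en/\ell)},\quad 1\leq\ell\leq n,
\end{equation}
with absolute constants $c,C>0$. Every FR scheme has order at least $n$, so the case $\ell=n$ shows that the optimal CFL number is of order $1/p$. For $\ell=1$ we obtain the exact asymptotics $2n^2/\log n$, which rules out the exponent $1.75$. For $\ell\geq2$ the upper bound is attained by the schemes associated with the Butterworth methods, and we prove that these methods exist and are unique for all $r<s$. The gain has a price, which we also quantify: an $L^2$ stability constant $K$ forces $\Delta t/h\leq C\log(2Kn)/n^2$, whatever the correction function.

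The analysis starts from the nilpotency of the derivative on polynomials, which makes its resolvent a finite sum, and treats the upwind term as a rank-one update. Milani et al.\ \cite{MRR23} used this device to invert the blocks of the time implicit DGSEM. Our existence proof adapts the entropy approach to rational interpolation of Byrnes et al.\ \cite{BGL01} to conditions at two boundary points, and combines it with an order star argument \cite{WHN78}. The optimality conditions of the resulting convex problem then yield the bound on the spectrum.

\Cref{sec:FR} associates a rational transfer function with each scheme, and \cref{sec:DG} treats the DG scheme and the DGSEM. The Butterworth schemes are constructed in \cref{sec:butterworth} and shown to be optimal in \cref{sec:lower}. \Cref{sec:time} deals with the fully discrete schemes and \cref{sec:conclusions} concludes. Unless stated otherwise, $c$ and $C$ denote positive absolute constants that may change from line to line.

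\section{The flux reconstruction discretization in space}\label{sec:FR}

\subsection{Correction functions}

The interval is divided into cells of sizes $h_i$, $1\leq i\leq N_x$, and we set $h_{\min}=\min_ih_i$. In cell $i$ the approximate solution is a polynomial $u_i\in\PP^p$ of the reference coordinate $\xi\in[0,1]$. A \emph{correction function} is a real polynomial $g$ of degree exactly $n$ with $g(0)=1$ and $g(1)=0$. The associated scheme is
\begin{equation}\label{eq:FR}
 h_i\frac{du_i}{dt}=-u_i'-\big(u_{i-1}(1)-u_i(0)\big)g',\quad 1\leq i\leq N_x,
\end{equation}
with periodic indices. We write it as $du_h/dt=A_hu_h$.

Let $D$ be the derivative on $\PP^p$. The diagonal block and the Fourier symbol on cells of unit size are
\begin{equation*}
 A_0u=-Du+u(0)g',\qquad A(\theta)u=A_0u-e^{-\ii\theta}u(1)g'.
\end{equation*}
We denote by $\Sigma(g)$ the union of the spectra of the $A(\theta)$, $\theta\in\R$, and set $\rho(g)=\max\{|z|:z\in\Sigma(g)\}$. The scheme, or $g$, is called \emph{linearly stable} if $\Sigma(g)\subset\{\re z\leq0\}$.

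\subsection{Transfer function and spectrum}

Since $D^n=0$, we have as in \cite{MRR23}
\begin{equation}\label{eq:neumann}
 \det(z+D)=z^n,\qquad (z+D)^{-1}=\sum_{j=0}^{p}(-1)^jz^{-j-1}D^j\quad\forall z\neq0.
\end{equation}
This leads us to introduce
\begin{equation}\label{eq:PQ}
 Q(z)=\sum_{j=0}^n(-1)^jg^{(j)}(0)z^{n-j},\quad P(z)=\sum_{j=0}^n(-1)^jg^{(j)}(1)z^{n-j},\quad R=\frac PQ.
\end{equation}
The polynomial $Q$ is monic, $Q(0)\neq0$, and $\deg P<n$. Consider one cell with inflow value $v$, that is, $du/dt=A_0u-vg'$. By \cref{eq:neumann}, the transfer functions from $v$ to the outflow value $u(1)$ and to the jump $v-u(0)$ are $R$ and $z^n/Q$, respectively. The determinant formula for a rank-one update gives
\begin{equation}\label{eq:det}
 \det(z-A_0)=Q(z),\qquad\det\big(z-A(\theta)\big)=Q(z)-e^{-\ii\theta}P(z),
\end{equation}
and repeated integration by parts gives
\begin{equation}\label{eq:remainder}
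 e^zP(z)-Q(z)=z^{n+1}\int_0^1e^{z\xi}g(\xi)\,d\xi.
\end{equation}

We say that $R$, or the scheme, has \emph{order} $\alpha$ if $R(z)=e^{-z}+O(z^{\alpha+1})$ as $z\to0$. The physical eigenvalue is then $-\ii\theta+O(\theta^{\alpha+1})$. By \cref{eq:remainder} every scheme has order $n$. It has order $2n-\ell$ if and only if $g$ is orthogonal to $\PP^{n-\ell-1}$ in $L^2(0,1)$.

\begin{lemma}\label{lem:transfer}
\emph{(i)} Let $P,Q$ be real polynomials with $Q$ monic of degree $n$, $Q(0)\neq0$ and $\deg P<n$. If $P/Q$ has order $n$, then $P,Q$ are given by \cref{eq:PQ} for a unique correction function.

\emph{(ii)} We have $\Sigma(g)=\{z:|P(z)|=|Q(z)|\}$. The scheme is linearly stable if and only if $|P|<|Q|$ for $\re z>0$.

\emph{(iii)} For $|z|>\rho(g)$ we have $Q(z)\neq0$ and $|R(z)|\leq\rho(g)/|z|$.
\end{lemma}

\begin{proof}
The first formula in \cref{eq:PQ} determines $g$ from $Q$. Identity \cref{eq:remainder} does not use $g(1)=0$, so the second sum in \cref{eq:PQ} agrees with $P$ up to $O(z^{n+1})$ and is therefore equal to $P$. Its coefficient of $z^n$ gives $g(1)=0$, which proves (i).

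The description of $\Sigma(g)$ follows from \cref{eq:det}. Since $|P|<|Q|$ near infinity, this inequality holds on every unbounded connected set that avoids $\Sigma(g)$. This gives (ii), and (iii) follows from the Schwarz lemma applied to $w\mapsto R(1/w)$. \qed
\end{proof}

\subsection{Legendre and Bessel polynomials}

Let $L_l$ be the Legendre polynomials on $[0,1]$, normalized by $L_l(1)=1$, and set $\lambda_l=l(l+1)$. We recall that $\|L_l\|_{L^2}^2=1/(2l+1)$, that $L_{l+1}'-L_{l-1}'=2(2l+1)L_l$, and that
\begin{equation}\label{eq:legendre}
 \max_{[0,1]}\big|L_l^{(i)}\big|=L_l^{(i)}(1)=\frac1{i!}\prod_{a=0}^{i-1}(\lambda_l-\lambda_a).
\end{equation}
The resolvent \cref{eq:neumann} applied to $L_l$ produces the Bessel polynomials $y_l(w)=\sum_iL_l^{(i)}(1)w^i$.

\begin{lemma}\label{lem:bessel}
For $\re w\geq0$ and $x>0$ we have
\begin{equation}\label{eq:bessel}
 \sum_{l=0}^j(2l+1)|y_l(w)|^2\geq\max(1,j)^2,\qquad y_l(1/x)\geq\tfrac12\,2^{\min(l/2,\;l^2/(4x))}.
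\end{equation}
\end{lemma}

\begin{proof}
We have $y_0=1$, $y_1=1+2w$ and $y_{l+1}=y_{l-1}+2(2l+1)wy_l$. Hence $\re(y_{l+1}\overline{y_l})\geq\re(y_l\overline{y_{l-1}})\geq\dots\geq1$, so that $|y_l|^2+|y_{l+1}|^2\geq2$. Summing these inequalities for $l<j$ with weights $(2l+1)/2$ gives the first bound.

For the second bound, let $i=\lfloor\min(l/2,l^2/(4x))\rfloor$. All terms of $y_l(1/x)$ are positive. By \cref{eq:legendre}, the term of index $i$ is at least $(l^2/(2x))^i/i!\geq2^i$. \qed
\end{proof}

\section{Spectral radius of the DG scheme and of the DGSEM}\label{sec:DG}

For the DG scheme ($d=1$) and the DGSEM ($d=2$), $R$ is the Pad\'e approximant of $e^{-z}$ with numerator degree $n-d$ and denominator degree $n$ \cite{KQ13,Shankar26}. Both schemes are linearly stable. We use a theorem of Saff and Varga \cite{SV77}: the zeros and poles of the Pad\'e approximant of the exponential with degrees $\mu,\nu\geq1$ have modulus less than $\mu+\nu+4/3$. Let $W$ be the Lambert function, defined by $W(x)e^{W(x)}=x$.

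\begin{theorem}\label{th:DG}
For $d\in\{1,2\}$ and $n\to\infty$, the spectral radius satisfies
\begin{equation*}
 \rho=\frac{2n^2}{d\,W(2n/d)}+O(n)\sim\frac{2n^2}{d\log n}.
\end{equation*}
\end{theorem}

\begin{proof}
The explicit Pad\'e coefficients give
\begin{equation*}
 P(z)=\frac{n!}{(n-d)!}(-z)^{n-d}\Big(1-\frac{(n+1)(n-d)}z+\dots\Big),\qquad Q(z)=z^n\Big(1+\frac{n(n-d+1)}z+\dots\Big).
\end{equation*}
We factor $P$ and $Q$ and expand the logarithm of each factor. Since all roots have modulus less than $2n+1$, we obtain for $|z|\geq5n$
\begin{equation*}
 \log|R(z)|=d\log\frac n{|z|}-2n^2\re\frac1z+O\Big(\frac1n+\frac n{|z|}+\frac{n^3}{|z|^2}\Big).
\end{equation*}
The function $f(x)=d\log(n/x)+2n^2/x$ is decreasing and vanishes at $x_0=2n^2/(dW(2n/d))$. For $|z|=x\geq x_0/2$ we get $\log|R(z)|\leq f(x)+O(\log^2n/n)$, with equality at $z=-x$. Moreover $-f'\geq c\log^2n/n^2$ on $[x_0/2,2x_0]$.

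For a suitable $C$ and large $n$, it follows that $|R(z)|<1$ when $|z|\geq x_0+Cn$, while $|R(-x_0+Cn)|>1$. Thus $|R|=1$ at some point of $[-x_0-Cn,-x_0+Cn]$, and \cref{lem:transfer}(ii) concludes the proof. \qed
\end{proof}

\begin{remark}[Observed growth rates]
For $d=1$ we have $d\log x_0/d\log n=2-1/(1+W(2n))$. This local exponent equals $1.75$ at $n=\frac32e^3\approx30$ and tends very slowly to $2$, which accounts for the rate proposed in \cite{KQ13}. The factor two observed in \cite{GK11} is asymptotically exact. \qed
\end{remark}

\section{Butterworth schemes}\label{sec:butterworth}

Throughout this section, $2\leq k\leq n$ and $r=n-k+1$. We look for real polynomials $P$ and $Q$, with $Q$ monic of degree $n$ and without zeros in $\re z\geq0$, such that
\begin{subequations}\label{eq:B}
\begin{align}
 |Q(\ii\omega)|^2-|P(\ii\omega)|^2&=\omega^{2n}\quad\forall\omega\in\R,\label{eq:B-flat}\\
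 \deg P&\leq n-k,\label{eq:B-damp}\\
 P(z)/Q(z)&=e^{-z}+O(z^{2r+1}).\label{eq:B-order}
\end{align}
\end{subequations}
These conditions characterize the stability function $R(-z)$ of the method Butterworth$(r,n)$ of \cite{Shankar26} (see \ref{app:ladder}). They are nonlinear in $P$ and $Q$. However, \cref{eq:B-damp,eq:B-order} are linear moment conditions on the real part of $Y=(1-R)/(1+R)$ along the imaginary axis, and we will obtain them as optimality conditions.

\subsection{A comparison function}

We first build a nonrational function with the required behavior at zero and at infinity, from the maximally flat filter polynomial of Herrmann \cite{Herrmann71}. Set $m=2n+1$, $\Omega=8m\leq20n$, and
\begin{equation*}
 b(z)=\Big(\frac{1-e^{-z/m}}{z/m}\Big)^2,\quad R_0(z)=\sum_{j=n+1}^m\binom mjb(z)^j\big(e^{-z/m}-b(z)\big)^{m-j},\quad Y_0=\frac{1-R_0}{1+R_0}.
\end{equation*}
We use both the frequency $\omega$ and the variable $x=\Omega/\omega$. We write $\Phi_0(\omega)=\re Y_0(\ii\omega)=\varphi_0(x)$, with $\varphi_0(0)=1$.

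\begin{lemma}\label{lem:comparison}
We have $R_0(z)=e^{-z}+O(z^{2n+2})$ as $z\to0$. The function $Y_0$ is holomorphic on $\re z\geq0$, where $Y_0=1+O(|z|^{-2n-2})$ at infinity. The function $\Phi_0$ is even, is positive for $\omega\neq0$, and has a zero of order exactly $2n+2$ at $\omega=0$. Finally,
\begin{equation}\label{eq:phi0}
 \int_\R(\Phi_0-1)\,d\omega=0,\qquad|\varphi_0(x)-1|\leq\frac{x^{2n+2}}{100}\quad\forall|x|\leq1.
\end{equation}
\end{lemma}

\begin{proof}
On the imaginary axis $b(\ii\omega)=e^{-\ii\omega/m}\chi$, where $\chi=\big(\frac{\sin(\omega/2m)}{\omega/2m}\big)^2\in[0,1]$. Hence
\begin{equation*}
 R_0(\ii\omega)=e^{-\ii\omega}F(\omega),\qquad F=\sum_{j=n+1}^m\binom mj\chi^j(1-\chi)^{m-j}.
\end{equation*}
We have $0\leq F<1$ for $\omega\neq0$. At the origin $1-F$ vanishes like $(1-\chi)^{n+1}$, that is, to order exactly $2n+2$. This gives the expansion of $R_0$ and the properties of $\Phi_0=(1-F^2)/|1+R_0|^2$.

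In $\re z\geq0$ we have $R_0=O(|z|^{-2n-2})$, so the maximum principle gives $|R_0|<1$ there, except that $R_0(0)=1$. The claims on $Y_0$ follow, and the integral in \cref{eq:phi0} vanishes by Cauchy's theorem.

For $|x|\leq1$ we have $F\leq4^n\chi^{n+1}\leq\frac14(x/2)^{2n+2}\leq x^{2n+2}/256$. The last bound follows from $|\varphi_0-1|\leq2F/(1-F)$. \qed
\end{proof}

\subsection{A convex minimization problem}

Let ${\cal V}$ be the space of even real polynomials in $x$ of degree at most $2n$ that are divisible by $x^k$. On the closed convex set ${\cal Q}=\{q\in1+{\cal V}:q\geq0\text{ on }\R\}$ we consider
\begin{equation*}
 {\cal J}(q)=\int_\R H\big(q(x)\varphi_0(x)\big)\frac{dx}{x^{2k}},\qquad H(t)=t-1-\log t\geq0.
\end{equation*}
This integral is finite. Indeed $q\varphi_0-1=O(x^k)$ at the origin, $q\varphi_0$ is bounded, the zeros of $q$ produce only logarithmic singularities, and $|\log(q\varphi_0)|=O(\log|x|)$ at infinity. The derivative of ${\cal J}$ at $q$ is the linear form
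\begin{equation*}
 {\cal L}_q(\eta)=\int_\R\eta\Big(\varphi_0-\frac1q\Big)\frac{dx}{x^{2k}},\quad\eta\in{\cal V}.
\end{equation*}

\begin{lemma}\label{lem:min}
The functional ${\cal J}$ has a unique minimizer $q$ in ${\cal Q}$. It is positive on $\R$ and has degree at least $2r$. Moreover, ${\cal L}_q(x^{2j})=0$ for $k\leq2j<2n$, and ${\cal L}_q(x^{2n})\geq0$, with equality if $\deg q=2n$.
\end{lemma}

\begin{proof}
The functional is strictly convex, and it is lower semicontinuous by Fatou's lemma. Since $H(t)\geq t/2-1$, its sublevel sets are bounded in the norm $\int_1^2|q|\,dx$. Hence there is a unique minimizer $q$.

Let $\eta\in{\cal V}$ be such that $q+t\eta\in{\cal Q}$ for small $t>0$. By convexity, the difference quotients of the integrand decrease as $t\downarrow0$, and their integrals are nonnegative. By monotone convergence, the integral ${\cal L}_q(\eta)$ converges absolutely and ${\cal L}_q(\eta)\geq0$. The choice $\eta=1-q$ shows that $1/q$ is locally integrable, so $q$ has no real zero and $\inf_\R q>0$.

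Consequently, every $\eta\in{\cal V}$ that is bounded below on $\R$ is admissible. Taking $\eta=x^{2n}$ gives ${\cal L}_q(x^{2n})\geq0$, and the convergence of this integral at infinity gives $\deg q\geq2n-2k+2=2r$. Taking $\eta=\delta x^{2n}\pm x^{2j}$ and letting $\delta\downarrow0$ gives ${\cal L}_q(x^{2j})=0$ for $j<n$. If $\deg q=2n$, then $\eta=-x^{2n}$ is also admissible. \qed
\end{proof}

The minimizer could a priori have degree less than $2n$. We exclude this with the following signed version of the order star barrier of \cite{WHN78}.

\begin{lemma}\label{lem:star}
Let $R$ be a real rational function with $|R|\leq1$ on $\re z\geq0$. Assume that
\begin{equation*}
 e^zR(z)=1+(-1)^{r-1}\gamma z^{2r-1}+O(z^{2r})\quad\text{with }\gamma\geq0.
\end{equation*}
Then $R$ has at least $r-1$ zeros in $\re z>0$.
\end{lemma}

\begin{proof}
Let $U=\{\re z>0:|e^zR(z)|>1\}$. We first show that $U$ is connected. By the maximum principle, each component of $U$ is unbounded. For large $|z|$ we have $|R'/R|\leq\frac12$, so $|e^zR|$ increases along horizontal rays pointing to the right. Each component thus contains such a ray, and any two rays are joined in $U$ by a vertical segment far to the right.

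Write $\log(e^zR)=az^\alpha+O(z^{\alpha+1})$ with $a\neq0$ real. Then $a\cos\alpha\vartheta$ is positive on at least $r$ subintervals of $(-\frac\pi2,\frac\pi2)$, separated by intervals where it is negative. For $\gamma=0$ this holds because $\alpha\geq2r$. For $\gamma>0$ we have $\alpha=2r-1$, and there are $2r-1$ intervals of alternating sign, of which the first and last are positive. We may therefore choose $r$ short segments issued from the origin and otherwise contained in $U$, such that each of the $r-1$ sectors between them contains points arbitrarily close to $0$ where $|e^zR|<1$.

Join the endpoints of the segments by polygonal paths in $U$, and let ${\cal T}\subset U\cup\{0\}$ be the resulting compact set. Any two of the segments begin a simple closed polygon in ${\cal T}$. By the Jordan curve theorem, the $r$ sectors around the origin lie in distinct components of $\mathbb C\setminus{\cal T}$. The sector containing the negative real axis lies in the unbounded component, so the other $r-1$ components are bounded subsets of $\re z>0$. On their boundaries $|e^zR|\geq1$, and each contains a point where $|e^zR|<1$. By the minimum principle, each contains a zero of $R$. \qed
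\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{th:existence}
For all $2\leq k\leq n$, problem \cref{eq:B} has a unique solution, and $\deg P=n-k$.
\end{theorem}

\begin{proof}
Let $q$ be given by \cref{lem:min}, with $\deg q=2n'$ and $r\leq n'\leq n$. Set $\Phi(\omega)=1/q(\Omega/\omega)$. Then $\Phi=O(\omega^{2n'})$ at the origin and $\Phi-1=O(\omega^{-k})$ at infinity. In the variable $\omega$, \cref{lem:min} states that
\begin{equation}\label{eq:moments}
 \int_\R\omega^j(\Phi_0-\Phi)\,d\omega=0\quad\text{for }-2r<j\leq k-2,\qquad\mu:=\int_\R\omega^{-2r}(\Phi_0-\Phi)\,d\omega\geq0,
\end{equation}
with $\mu=0$ if $n'=n$. The odd moments vanish by symmetry.

\emph{Construction.} The polynomial $\omega^{2n'}q(\Omega/\omega)$ is monic, even and positive on $\R$. It therefore equals $|M(\ii\omega)|^2$, where $M$ is real, monic, of degree $n'$, and has all its zeros in $\re z<0$. Let $\widetilde\Phi(z)=\Phi(-\ii z)$, and let $Y-1$ be twice the sum of the principal parts of $\widetilde\Phi$ at the zeros of $M$. Then $Y=N/M$ with $N$ real and monic of degree $n'$, and $Y(z)+Y(-z)=2\widetilde\Phi(z)$. In particular $\re Y(\ii\omega)=\Phi(\omega)$, so $\re Y\geq0$ on $\re z\geq0$. We set
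\begin{equation*}
 Q=\frac{M+N}2,\qquad P=\frac{M-N}2,\qquad R=\frac PQ=\frac{1-Y}{1+Y}.
\end{equation*}
On $\re z\geq0$ we have $Q\neq0$ and $|R|\leq1$. On the imaginary axis, $|Q|^2-|P|^2=|M|^2\Phi=\omega^{2n'}$.

\emph{Behavior at infinity.} The Poisson formula and the evenness of $\Phi-\Phi_0$ give
\begin{equation*}
 Y(z)-Y_0(z)=\frac1\pi\int_\R\frac{z\,(\Phi-\Phi_0)}{z^2+\omega^2}\,d\omega=\frac1\pi\int_\R\frac{\Phi-\Phi_0}{z-\ii\omega}\,d\omega\quad\forall z>0.
\end{equation*}
By \cref{eq:moments} for $0\leq j\leq k-2$, we may insert the factor $(\ii\omega/z)^{k-1}$ in the last integral. Since $\omega^{k-1}(\Phi-\Phi_0)\in L^2(\R)$, the Cauchy-Schwarz inequality gives $Y-Y_0=O(z^{1/2-k})$ as $z\to+\infty$. As $Y$ is rational, we deduce $Y=1+O(z^{-k})$, that is, $\deg P\leq n'-k$.

\emph{Behavior at the origin.} Expanding the Poisson kernel in powers of $z$ and using \cref{eq:moments} for $j<0$, we get
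\begin{equation}\label{eq:origin}
 Y(z)-Y_0(z)=\frac{(-1)^r}\pi\Big(\mu z^{2r-1}+z^{2r}\int_\R\frac{z}{z^2+\omega^2}\,\frac{\Phi-\Phi_0}{\omega^{2r}}\,d\omega\Big).
\end{equation}
The last integral is bounded, because $(\Phi-\Phi_0)/\omega^{2r}$ is bounded. Since $Y_0(0)=0$, it follows that
\begin{equation*}
 e^zR(z)=1+(-1)^{r-1}\frac{2\mu}\pi z^{2r-1}+O(z^{2r}).
\end{equation*}
Hence $P\neq0$, and \cref{lem:star} gives $\deg P\geq r-1=n-k$. Together with $\deg P\leq n'-k$, this forces $n'=n$ and $\deg P=n-k$.

Therefore $\mu=0$. Since $n>r$, the function $(\Phi-\Phi_0)/\omega^{2r}$ vanishes at the origin, so the integral in \cref{eq:origin} tends to zero as $z\downarrow0$. Thus $Y-Y_0=O(z^{2r+1})$, which is \cref{eq:B-order}.

\emph{Uniqueness.} Let $P,Q$ be any solution of \cref{eq:B} and set $Y=(Q-P)/(Q+P)$. This function is holomorphic on $\re z\geq0$, and $\re Y(\ii\omega)=1/\tilde q(\Omega/\omega)$, where $\tilde q(\Omega/\omega)=|(P+Q)(\ii\omega)|^2/\omega^{2n}$. By \cref{eq:B-damp}, $\tilde q\in{\cal Q}$.

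For $-2r\leq j\leq k-2$, the function $z^j(Y-Y_0)$ is holomorphic on $\re z\geq0$ and is $O(|z|^{-2})$ at infinity. Its integral along the imaginary axis vanishes, so ${\cal L}_{\tilde q}=0$ on ${\cal V}$. By convexity $\tilde q$ is the minimizer $q$. This determines $Y$, hence $P/Q$. Finally, $P$ and $Q$ are coprime: by \cref{eq:B-flat}, a common zero would be a zero of $z^{2n}$, whereas $Q(0)\neq0$. \qed
\end{proof}

When $2r\geq n$, that is, $k\leq n/2+1$, \cref{lem:transfer} associates with the solution of \cref{eq:B} a linearly stable correction function $g_{n,k}$ of order $2n-2k+2$. We call the corresponding scheme a \emph{Butterworth scheme}. By uniqueness, it does not depend on the comparison function.

\subsection{Spectral radius}

We now use the optimality conditions a second time, to show that $q$ is close to one in a complex neighborhood of the origin.

\begin{theorem}\label{th:upper}
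For $2\leq k\leq n/2+1$ we have
\begin{equation*}
 \rho(g_{n,k})\leq\frac{2560\,n^2}{k\log(en/k)}.
\end{equation*}
\end{theorem}

\begin{proof}
\emph{A bound on the real line.} Let $\psi=\sqrt{\varphi_0}$. We have ${\cal L}_q(q-1)=0$ and
\begin{equation*}
 (q-1)\Big(\varphi_0-\frac1q\Big)=\frac{(\psi q-1)^2}q-(1-\psi)^2.
\end{equation*}
Hence the function $y=|\psi q-1|/(|x|^k\sqrt q)$ satisfies
\begin{equation*}
 \int_\R y^2\,dx=\int_\R(1-\psi)^2\frac{dx}{x^{2k}}\leq2\cdot10^{-4}+\int_{|x|\geq1}(1+\varphi_0)\frac{dx}{x^2}\leq5.
\end{equation*}
Here we used both parts of \cref{eq:phi0}, the first in the form $\int_\R(\varphi_0-1)x^{-2}dx=0$.

Consider the polynomial $v=(q-1)/x^k$. On $[-1,1]$ we have $\psi\geq0.99$, $|1-\psi|\leq0.01|x|^k$ and $q\leq1+|v|$. From $\psi|q-1|\leq|\psi q-1|+|1-\psi|$ we obtain
\begin{equation*}
 0.99|v|\leq y\sqrt{1+|v|}+0.01\leq y^2+\tfrac14|v|+0.26.
\end{equation*}
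Integration gives $\int_{-1}^1|v|\,dx\leq8$.

\emph{A bound in the complex plane.} The primitive $\int_0^xv$ has degree at most $2n$ and is bounded by $8$ on $[-1,1]$. By Bernstein's growth inequality for polynomials, it is bounded by $8(|x|+\sqrt{1+|x|^2})^{2n}\leq8e^{2n|x|}$ for every complex $x$. Cauchy's estimate then gives, for any $\tau>0$,
\begin{equation*}
 |q(x)-1|\leq8\tau^{k-1}e^{4n\tau}\quad\forall|x|\leq\tau.
\end{equation*}
We choose $\tau=ka/(32n)$ with $a=\log(en/k)\geq1$, so that $\tau=ae^{1-a}/32<1$. Since $k-1\geq k/2\geq1$,
\begin{equation*}
 \tau^{k-1}e^{4n\tau}\leq\big(\tau e^{a/4}\big)^{k/2}=\Big(\frac e{32}\,ae^{-3a/4}\Big)^{k/2}\leq\frac1{24}.
\end{equation*}
Thus $|q-1|\leq\frac13$ and $|1/q-1|\leq\frac12$ on $|x|\leq\tau$. With $\rho_0=\Omega/\tau$, the Schwarz lemma gives
\begin{equation}\label{eq:tail}
 |\widetilde\Phi(z)-1|\leq\frac{\rho_0^2}{2|z|^2}\quad\forall|z|\geq\rho_0,
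\end{equation}
and all zeros of $M$ lie in $|z|<\rho_0$.

\emph{The spectrum.} Let $\Gamma$ be the positively oriented boundary of the half-disc $\{\re z\leq0,\ |z|\leq\rho_0\}$. By the definition of $Y$,
\begin{equation*}
 Y(z)-1=\frac1{\pi\ii}\oint_\Gamma\frac{\widetilde\Phi(\zeta)-1}{z-\zeta}\,d\zeta\quad\forall|z|>\rho_0.
\end{equation*}
We have $\Phi\geq0$, and $\int_\R(\Phi-1)\,d\omega=0$ by \cref{eq:phi0,eq:moments}. Together with \cref{eq:tail}, this gives
\begin{equation*}
 \int_{-\rho_0}^{\rho_0}|\Phi-1|\,d\omega\leq4\rho_0+\int_{|\omega|\geq\rho_0}|\Phi-1|\,d\omega\leq5\rho_0.
\end{equation*}
The arc contributes at most $\pi\rho_0/2$ to $\oint_\Gamma|\widetilde\Phi-1||d\zeta|$. Hence $|Y(z)-1|\leq2.1\rho_0/(|z|-\rho_0)<1$ for $|z|\geq4\rho_0$. At such points $\re Y>0$ and $M\neq0$, so $|P|<|Q|$. We conclude that $\rho(g_{n,k})\leq4\Omega/\tau$, and $\Omega\leq20n$ gives the result. \qed
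\end{proof}

\begin{remark}[Cubic elements]
The constant in \cref{th:upper} has not been optimized. For $k=2$ the Butterworth scheme is the DGSEM \cite{Shankar26}. The first different one is obtained for $n=4$ and $k=3$:
\begin{equation*}
 g_{4,3}(\xi)=(1-\xi)^3(1-\beta\xi),\qquad\beta=3+2\sqrt3.
\end{equation*}
Indeed, for this form of $g$, condition \cref{eq:B-flat} reduces to $\beta^2-6\beta-3=0$. \Cref{tab:cubic} compares the nonzero real eigenvalue of $A(0)$ for the three schemes. \qed
\end{remark}

\begin{table}[ht]
\centering
\caption{Schemes with $p=3$. The nonzero eigenvalues of $A(0)$ are the roots of $(Q-P)/z$.}
\label{tab:cubic}
\begin{tabular}{llll}
\hline
scheme & order & $(Q-P)/z$ & real root\\
\hline
DG & 7 & $z^3+20z^2+60z+840$ & $-19.16$\\
DGSEM ($k=2$) & 6 & $z^3+12z^2+60z+360$ & $-9.65$\\
Butterworth ($k=3$) & 4 & $z^3+(3+\beta)z^2+6(1+\beta)z+24\beta$ & $-6.27$\\
\hline
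\end{tabular}
\end{table}

\section{Lower bounds for all linearly stable schemes}\label{sec:lower}

\subsection{Stable transfer functions are close to the exponential}

Accuracy at the origin and stability together constrain $R$ far from the origin. The next lemma is a form of the classical nested disc estimate from the moment problem.

\begin{lemma}\label{lem:weyl}
If $g$ is linearly stable, then
\begin{subequations}
\begin{align}
 |R(z)-e^{-z}|&\leq\frac{4\sqrt2\,|z|}{n\sqrt{\re z}}\quad\forall\re z>0,\label{eq:weyl-a}\\
 |R(x)|&\leq Ce^{-cn^2/x}\quad\forall x\geq n.\label{eq:weyl-b}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Since $|R|<1$ on $\re z>0$, Pick's theorem provides vectors $\kappa_z$ in a Hilbert space such that
\begin{equation*}
 \langle\kappa_z,\kappa_\zeta\rangle=\frac{1-R(z)\overline{R(\zeta)}}{z+\overline\zeta},\qquad\re z,\ \re\zeta>0.
\end{equation*}
When $R$ is replaced by $e^{-z}$, this kernel is the $L^2(0,1)$ inner product of the functions $e^{-z\xi}$.

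Let $j=\lfloor(n-1)/2\rfloor$, so that $\delta(z):=R(z)-e^{-z}=O(z^{2j+2})$. Given a complex polynomial $f$ of degree at most $j$, define
\begin{equation*}
 f_\varepsilon(\xi)=e^{-\varepsilon\xi}f\Big(\frac{1-e^{-\varepsilon\xi}}\varepsilon\Big)=\sum_{l=1}^{j+1}c_le^{-l\varepsilon\xi},\qquad\kappa=\sum_{l=1}^{j+1}c_l\kappa_{l\varepsilon}.
\end{equation*}
As $\varepsilon\downarrow0$ we have $c_l=O(\varepsilon^{-j})$, while replacing $R$ by $e^{-z}$ changes $\langle\kappa_{l\varepsilon},\kappa_{l'\varepsilon}\rangle$ by $O(\varepsilon^{2j+1})$. Hence $\|\kappa\|\to\|f\|_{L^2(0,1)}$. In the same way,
\begin{equation*}
 \langle\kappa,\kappa_{\overline z}\rangle=\sum_lc_l\frac{1-e^{-l\varepsilon}R(z)}{l\varepsilon+z}+o(1)\longrightarrow\int_0^1e^{-z\xi}f\,d\xi-\delta(z)\int_1^\infty e^{-z(\xi-1)}f\,d\xi.
\end{equation*}
By the Cauchy-Schwarz inequality, both this limit and the first integral are bounded by $\|f\|_{L^2}/\sqrt{2\re z}$. For $f=L_l$ the second integral equals $y_l(1/z)/z$. Optimizing over $f$, we obtain
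\begin{equation}\label{eq:weyl}
 |\delta(z)|\Big(\sum_{l=0}^j(2l+1)|y_l(1/z)|^2\Big)^{1/2}\leq|z|\sqrt{\frac2{\re z}}.
\end{equation}
Since $\max(1,j)\geq n/4$, \cref{eq:weyl-a} follows from the first bound in \cref{eq:bessel}.

As $|R(x)|<1$, it is enough to prove \cref{eq:weyl-b} for $n\geq5$ and $n\leq x\leq n^2$. We keep the terms with $l\geq j/2$ in \cref{eq:weyl} and use the second bound in \cref{eq:bessel}. The square root is then at least $cne^{cn^2/x}$, so $|\delta(x)|\leq Ce^{-cn^2/x}$. Finally, $e^{-x}\leq e^{-n^2/x}$. \qed
\end{proof}

\subsection{The optimal spectral radius}

\begin{lemma}\label{lem:linear}
Every linearly stable correction function satisfies $\rho(g)\geq n/230$.
\end{lemma}

\begin{proof}
Take $z$ with $\re z=1/72$ and $|z|=n/72$. By \cref{eq:weyl-a}, $|R(z)|\geq e^{-1/72}-\frac23\geq\frac{23}{72}$. Either $\rho(g)\geq|z|$, or \cref{lem:transfer}(iii) applies. In both cases $\rho(g)\geq23n/72^2\geq n/230$. \qed
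\end{proof}

\begin{lemma}\label{lem:tradeoff}
If $g$ is linearly stable and has order $2n-\ell$ with $1\leq\ell\leq n/2$, then $\rho(g)\geq cn^2/(\ell\log(en/\ell))$.
\end{lemma}

\begin{proof}
Set $\rho_1=\max(\rho(g),n)$ and $\sigma=n^2/\rho_1$. By \cref{lem:linear} we have $\rho_1\leq230\rho(g)$, so it is enough to prove $\sigma\leq C\ell\log(en/\ell)$. The order condition means that
\begin{equation*}
 g=\sum_{l=n-\ell}^n\gamma_lL_l,
\end{equation*}
and we set $\gamma=\max_l|\gamma_l|>0$. We will show that the derivatives of $g$ at $\xi=1$ are exponentially small in $\sigma$, and then recover $\gamma$ from them.

\emph{The derivatives are small.} The function $R(1/w)$ is holomorphic and bounded by one in $|w|<1/\rho_1$. By \cref{eq:weyl-b}, it is bounded by $Ce^{-c\sigma}$ on the slit $[1/(2\rho_1),1/\rho_1)$. The harmonic measure of this slit is bounded below by an absolute constant on $|w|\leq1/(4\rho_1)$. The two-constants theorem \cite{Ransford95} thus gives an absolute constant $c_1\in(0,1]$ such that
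\begin{equation*}
 |R(1/w)|\leq Ce^{-c_1\sigma}\quad\forall|w|\leq1/(4\rho_1).
\end{equation*}
By \cref{eq:PQ,eq:legendre}, we also have $|w^nQ(1/w)|\leq(\ell+1)\gamma e^{2n^2|w|}$. We multiply these two bounds on the circle $|w|=c_1/(4\rho_1)$ and apply Cauchy's estimate to $w^nP(1/w)=\sum_i(-w)^ig^{(i)}(1)$. This yields
\begin{equation}\label{eq:small}
 |g^{(i)}(1)|\leq C(\ell+1)\gamma e^{-c_1\sigma/2}\big(4\rho_1/c_1\big)^i\quad\forall i\geq0.
\end{equation}

\emph{The derivatives determine $g$.} Let $\pi_l$, $n-\ell\leq l\leq n$, be the Lagrange polynomials of degree $\ell$ for the nodes $\lambda_{n-\ell},\dots,\lambda_n$. Then $\gamma_l=\sum_a\gamma_a\pi_l(\lambda_a)$. Expanding $\pi_l$ in the Newton basis with nodes $\lambda_0,\lambda_1,\dots$ and using \cref{eq:legendre}, we find
\begin{equation*}
 \gamma_l=\sum_{i=0}^\ell i!\,\pi_l[\lambda_0,\dots,\lambda_i]\,g^{(i)}(1).
\end{equation*}
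For $l,a\geq n/2$ we have $|\lambda_l-\lambda_a|\geq n|l-a|$, so the denominator of $\pi_l$ is at least $n^\ell\ell!/2^\ell$ in modulus. Therefore
\begin{equation*}
 i!\,\big|\pi_l[\lambda_0,\dots,\lambda_i]\big|\leq\max_{[0,\lambda_n]}\big|\pi_l^{(i)}\big|\leq\frac{2^\ell\ell^i\lambda_n^{\ell-i}}{n^\ell\ell!}\leq\Big(\frac{4en}\ell\Big)^\ell\Big(\frac\ell{n^2}\Big)^i.
\end{equation*}
If $\sigma\leq4\ell/c_1$, there is nothing to prove. Otherwise $4\rho_1\ell/(c_1n^2)\leq1$, and \cref{eq:small} gives
\begin{equation*}
 \gamma\leq C(\ell+1)^2\Big(\frac{4en}\ell\Big)^\ell e^{-c_1\sigma/2}\,\gamma.
\end{equation*}
Taking logarithms completes the proof. \qed
\end{proof}

Combining the upper and lower bounds gives the main result.

\begin{theorem}\label{th:main}
Estimate \cref{eq:main} holds for all $1\leq\ell\leq n$. The upper bound is attained by the DG scheme for $\ell=1$, and by the Butterworth scheme with $k=\lfloor\ell/2\rfloor+1$ for $\ell\geq2$. In particular, for $n\geq2$ the infimum over all linearly stable correction functions satisfies
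\begin{equation*}
 n/230\leq\inf_g\rho(g)\leq5120\,n.
\end{equation*}
\end{theorem}

\begin{proof}
The lower bound is \cref{lem:tradeoff} for $\ell\leq n/2$, and \cref{lem:linear} for $\ell>n/2$. For $\ell=1$ the upper bound follows from \cref{th:DG}. For $\ell\geq2$, the scheme $g_{n,k}$ has order $2n-2\lfloor\ell/2\rfloor\geq2n-\ell$. Since $\ell/2\leq k\leq\ell$, \cref{th:upper} gives the upper bound with $C=5120$. \qed
\end{proof}

\section{Explicit time integration}\label{sec:time}

Let $G$ be the stability polynomial of a consistent explicit Runge-Kutta method, and choose $r_G$ such that $|G(\zeta)|\geq2$ for $|\zeta|\geq r_G$. Stability on uniform meshes of size $h$ with any number of cells requires
\begin{equation}\label{eq:necessary}
 \rho(g)\,\Delta t/h\leq r_G.
\end{equation}
We now show that a condition of this form is also sufficient for the Butterworth schemes, on arbitrary meshes. We then examine the size of the stability constant.

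\subsection{Stability on arbitrary meshes}

The Butterworth schemes satisfy the same energy identity as the DG scheme, in a modified cell norm, as do the schemes of \cite{VCJ11,VFWJ15}. The proof is the storage function construction of Willems \cite{Willems72}.

\begin{lemma}\label{lem:energy}
For $g=g_{n,k}$ there is a Hilbert norm $\|\cdot\|_g$ on $\PP^p$ such that, on every mesh, the solutions of \cref{eq:FR} satisfy
\begin{equation*}
 \frac d{dt}\sum_ih_i\|u_i\|_g^2=-\sum_i\big(u_{i-1}(1)-u_i(0)\big)^2.
\end{equation*}
\end{lemma}

\begin{proof}
By \cref{eq:det}, the eigenvalues of $A_0$ lie in $\re z<0$. We may thus define
\begin{equation*}
 \|u\|_g^2=\int_0^\infty\Big(\big(e^{tA_0}u\big)(0)^2+\big(e^{tA_0}u\big)(1)^2\Big)dt.
\end{equation*}
If this quantity vanishes, then $(A_0^ju)(0)=0$ for all $j$. By induction all derivatives of $u$ vanish at $0$, so $u=0$.

Solve $du/dt=A_0u-vg'$ from rest, with an input $v$ that is continuous on $[0,T]$ and zero afterwards. By \cref{eq:B-flat}, the transfer functions $R$ and $z^n/Q$ have squared moduli that sum to one on the imaginary axis. Plancherel's identity gives
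\begin{equation*}
 \|u|_{t=T}\|_g^2=\int_0^T\Big(v^2-u(1)^2-\big(v-u(0)\big)^2\Big)dt.
\end{equation*}
Differentiation with respect to $T$ yields
\begin{equation*}
 2\langle A_0u-vg',u\rangle_g=v^2-u(1)^2-\big(v-u(0)\big)^2.
\end{equation*}
The vectors $A_0^jg'$ span the same space as $g',\dots,g^{(n)}$, namely $\PP^p$. The system is therefore controllable, and the last identity holds for all $(u,v)\in\PP^p\times\R$. It remains to take $u=u_i$, $v=u_{i-1}(1)$ and to sum over the cells. \qed
\end{proof}

Let $G_3(\zeta)=1+\zeta+\zeta^2/2+\zeta^3/6$ be the stability polynomial of the three-stage, third-order methods. We use a theorem of Tadmor \cite{Tadmor02}: if $\langle Bu,u\rangle\leq0$ for all $u$ and $\|B\|\leq1$ in a Hilbert norm, then $\|G_3(B)\|\leq1$.

\begin{theorem}\label{th:RK3}
Let $g=g_{n,k}$ and $0<\nu<1$. There is a constant $K$, depending only on $g$ and $\nu$, such that on every mesh
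\begin{equation*}
 \Delta t\leq\frac{\nu h_{\min}}{\rho(g)}\quad\Rightarrow\quad\big\|G_3(\Delta tA_h)^j\big\|_{L^2}\leq K\quad\forall j\geq0.
\end{equation*}
For $k=\lfloor n/2\rfloor+1$ and $\nu=0.9$, this covers all time steps $\Delta t\leq h_{\min}/(6000\,n)$.
\end{theorem}

\begin{proof}
In this proof the constants may depend on $g$ and $\nu$. We write $\|u_h\|^2=\sum_ih_i\|u_i\|_g^2$, which is equivalent to the squared $L^2$ norm. Fix $\kappa\in(1,1/\nu)$ and let $|z|\geq\kappa\rho(g)/h_{\min}$. By \cref{lem:transfer}(iii) and \cref{eq:det},
\begin{equation*}
 |R(h_iz)|\leq1/\kappa,\qquad\|(h_iz-A_0)^{-1}\|\leq C/|h_iz|.
\end{equation*}
With $v_i=u_i(1)$, the equation $(z-A_h)u_h=f_h$ reads
\begin{equation*}
 u_i=(h_iz-A_0)^{-1}(h_if_i-v_{i-1}g').
\end{equation*}
Hence $|v_i|\leq|v_{i-1}|/\kappa+C\|f_i\|_g/|z|$, and so $\sum_i|v_i|^2\leq C\|f_h\|^2/(h_{\min}|z|^2)$. Inserting this bound in the formula for $u_i$ and using $h_{\min}|z|\geq\rho(g)$, we obtain $\|u_h\|\leq C\|f_h\|/|z|$.

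Cauchy's formula now gives $\|B^j\|\leq C(\kappa\nu)^j$ for $B=\Delta tA_h$. Therefore
\begin{equation*}
 \|u_h\|_*^2=\sum_{j\geq0}\|B^ju_h\|^2
\end{equation*}
defines a Hilbert norm that is equivalent to $\|\cdot\|$, uniformly in the mesh. We have $\|B\|_*\leq1$. Moreover, \cref{lem:energy} applied to each term gives $\langle Bu_h,u_h\rangle_*\leq0$. By Tadmor's theorem, $\|G_3(B)\|_*\leq1$. \qed
\end{proof}

\begin{remark}[Accuracy]
The semi-discrete Butterworth schemes converge with order $p+1$ on arbitrary meshes. Given a smooth $u$, let $T_i\in\PP^n$ interpolate $u$ in cell $i$ at $n+1$ fixed reference points that include $0$ and $1$. Set $(\Pi u)_i=T_i-\alpha_ig$, where $\alpha_i=O(h_i^n)$ is chosen so that $(\Pi u)_i\in\PP^p$. The jump at the inflow of cell $i$ is then $\alpha_i$, so $(A_h\Pi u)_i=-T_i'/h_i$. Hence $A_h\Pi u+\Pi\partial_xu=O(\max_ih_i^n)$, and \cref{lem:energy} gives the error estimate. \qed
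\end{remark}

\begin{remark}[Systems and Cartesian meshes]
\Cref{th:RK3} applies to each characteristic field of a one-dimensional hyperbolic system with constant coefficients and upwind fluxes. For scalar advection with velocity $(c_1,\dots,c_d)$ on a Cartesian mesh, the operator is a Kronecker sum of one-dimensional operators. The tensor product of the norms $\|\cdot\|_*$ then gives stability under $\rho(g)\Delta t\sum_j|c_j|/h_{j,\min}\leq\nu$. \qed
\end{remark}

\subsection{Growth of the stability constant}

The constant $K$ in \cref{th:RK3} is independent of the mesh and of the final time, but it depends on the degree. For Legendre spectral methods, Trefethen and Trummer \cite{TT87} showed that eigenvalues of size $O(n)$ can hide a large transient growth. The next result shows that no choice of correction function avoids this effect.

\begin{theorem}\label{th:barrier}
Let $g$ be linearly stable. Assume that $\|G(\Delta tA_h)^j\|_{L^2}\leq K$ for all $j\geq0$, on uniform periodic meshes of size $h$ with any number of cells. Then
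\begin{equation*}
 \frac{\Delta t}h\leq C_G\frac{\log(2Kn)}{n^2},
\end{equation*}
where $C_G$ depends only on $G$.
\end{theorem}

\begin{proof}
In this proof the constants may depend on $G$. Set $s=\deg G$, $\nu=\Delta t/h$ and $x=r_G/\nu$. By \cref{eq:necessary} and \cref{lem:linear}, $x\geq n/230$. We may assume $n\geq2$ and $x\leq n^2$, since the claim is clear otherwise.

When $N_x>js$, the diagonal blocks of $G(\Delta tA_h)^j$ equal $G(\nu A_0)^j$. Hence $\|G(\nu A_0)^j\|\leq K$ for all $j$. Since $|G(-\nu x)|\geq2$, a Neumann series gives
\begin{equation}\label{eq:resolvent}
 \|u\|_{L^2}\leq K\big\|\big(G(-\nu x)-G(\nu A_0)\big)u\big\|_{L^2}\quad\forall u\in\PP^p.
\end{equation}

We test this inequality with a boundary layer. Let $U=\sum_ix^{-i}L_p^{(i)}$, which solves $U-U'/x=L_p$ and satisfies $U(1)=y_p(1/x)$. Integrating this equation against $e^{-x\xi}$ gives
\begin{equation*}
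 |U(0)|\leq E:=1+e^{-x}U(1).
\end{equation*}
Differentiating it and using \cref{eq:legendre} gives $|U^{(i)}-x^iU|\leq Cn^{2i}$ on $[0,1]$ for $i\leq s$. In particular, the Taylor polynomial $T$ of degree $s-1$ of $U$ at $0$ is bounded on $[0,1]$ by $Cn^{2s}E$, together with its derivatives.

The polynomial $u=U-T$ vanishes to order $s$ at $0$. Hence $A_0^iu=(-D)^iu$ for $i\leq s$, whatever $g$ is. The right-hand side of \cref{eq:resolvent} is thus at most $CKn^{2s}E$. Since $|U(1)|\leq n\|U\|_{L^2}$, we deduce
\begin{equation*}
 U(1)\leq CKn^{2s+1}\big(1+e^{-x}U(1)\big),\quad\text{so}\quad\min\big(U(1),e^x\big)\leq CKn^{2s+1}.
\end{equation*}
By \cref{eq:bessel} and $x\geq n/230$, both $U(1)$ and $e^x$ are at least $\frac12e^{cn^2/x}$. Therefore $n^2/x\leq C\log(2Kn)$, which is the claim. \qed
\end{proof}

\section{Concluding remarks}\label{sec:conclusions}

We have determined, up to absolute constants, the largest explicit time step of a linearly stable upwind flux reconstruction scheme for every degree and every order of superconvergence. With order $2n-\ell$, the optimal CFL number for the third-order Runge-Kutta method is of order $\ell\log(en/\ell)/n^2$. It ranges from $\log p/p^2$ for the DG scheme to $1/p$ when all superconvergence is given up. For $\ell\geq2$ the optimal order is reached by the Butterworth schemes. Their existence and uniqueness, and that of the corresponding implicit Runge-Kutta methods, hold for every admissible pair of parameters.

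These statements concern stability for a fixed degree, uniformly in the mesh and in time. If the $L^2$ stability constant must also grow at most polynomially in $p$, then no correction function allows a CFL number beyond the order $\log p/p^2$, and a CFL number of order $1/p$ requires a constant that is exponential in $p$. We have not determined the sharp constants in \cref{eq:main} for $\ell\geq2$. Fluxes that are not fully upwind and simplicial meshes are also left open.

\appendix

\section{The Butterworth Runge-Kutta methods}\label{app:ladder}

In \cite[Sec.~5]{Shankar26}, the method Butterworth$(r,n)$ is defined through a tridiagonal matrix built from numbers $a_1,\dots,a_n>0$, with $a_j=2j-1$ for $j\leq r$. Its stability function is $R(-z)$, where
\begin{equation}\label{eq:ladder}
 \frac{1+R(z)}{1-R(z)}=\frac{2a_1}z+\cfrac1{\dfrac{2a_2}z+\cfrac1{\ddots+\cfrac1{\dfrac{2a_n}z+1}}},
\end{equation}
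and the remaining $a_j$ are required to give a numerator of degree $r-1$. It is shown there that such a method is A-stable, maximally flat and of order $2r$. It therefore solves \cref{eq:B}. Since $R$ determines the $a_j$, the method is unique by \cref{th:existence}.

For existence, we expand the solution of \cref{eq:B} by the classical ladder synthesis. Let $w=1/z$, $M_0=w^nM(1/w)$ and $M_1=w^nN(1/w)$, with $M=Q+P$ and $N=Q-P$. Then $M_0(0)=M_1(0)=1$, $\deg M_0=n$ and $\deg M_1=n-1$. The quotient $M_0/M_1$ has positive real part in $\re w>0$, and $\re(M_0\overline{M_1})=1$ on the imaginary axis by \cref{eq:B-flat}.

Assume that $M_{j-1}$ and $M_j$ have these properties, with degrees $n-j+1$ and $n-j\geq1$. Write $M_{j-1}=2a_jwM_j+M_{j+1}$ with $\deg M_{j+1}\leq\deg M_j$. Removing the pole at infinity from a function with positive real part shows that $a_j>0$ and that $M_{j+1}/M_j$ has nonnegative real part in $\re w>0$. On the imaginary axis this real part equals $1/|M_j|^2$, which is positive and tends to zero. Hence $M_{j+1}/M_j$ vanishes at infinity, and it does so to first order because its real part is positive in a half-plane. The pair $M_j,M_{j+1}$ thus has the same properties.

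The process ends with $M_n=1$ and $M_{n-1}=2a_nw+1$, $a_n>0$, which is \cref{eq:ladder}. Finally, by \cref{eq:B-order} the first $r$ coefficients agree with those of Lambert's continued fraction for $\coth(z/2)$, namely $a_j=2j-1$. The method Butterworth$(r,n)$ therefore exists for all $1\leq r<n$.

\end{document}
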